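\documentclass[10pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}

\title{Sharp thresholds for positive solutions of\\ mixed-diffusion bistable equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $\beta\geq 0$ we show that the Navier problem for $\Delta^2u-\beta\Delta u=u-u^3$ has exactly one stable positive solution as soon as zero is unstable. We then determine the exact range of $\beta$ in which, for all domains and dimensions, this is the only positive solution, and the exact range in which it is the global minimizer. Both thresholds, and the optimal a priori bound, are read off from one orbit of the damped Duffing oscillator. As an application, we obtain planar saddle solutions for all $\beta\geq0$.
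\end{abstract}

\section{Introduction}

This paper concerns positive solutions of the stationary extended Fisher-Kolmogorov equation
\begin{equation}\label{efk}
\begin{aligned}
 \Delta^2 u - \beta \Delta u &= u-u^3 &&\quad \text{ in }\Omega,\\
 u=\Delta u&=0 &&\quad \text{ on }\partial \Omega.
\end{aligned}
\end{equation}
Throughout, $\beta\geq0$ and $\Omega\subset\R^N$, $N\geq1$, is a smooth bounded domain or a hyperrectangle (a product of bounded open intervals).

The model goes back to Dee and van Saarloos \cite{DS}. In dimension one its bounded solutions resemble those of the Allen-Cahn equation if $\beta\geq\sqrt8$. For smaller $\beta$ they oscillate around $\pm1$ and form a much larger family, see \cite{PT}. In higher dimensions, Bonheure and Hamel \cite{BH} obtained a priori bounds for entire solutions, and rigidity results when $\beta\geq\sqrt8$.

Problem \eqref{efk} was studied by Bonheure, F\"oldes, and Salda\~na \cite{BFS}. Let $\lambda_1=\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta$. Nontrivial solutions can exist only if
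\begin{equation}\label{mas}
\lambda_1^2+\beta\lambda_1<1.
\end{equation}
Under this condition, \cite[Theorem 1.1]{BFS} gives a positive solution if $\beta$ is close to the bifurcation value $(1-\lambda_1^2)/\lambda_1$, or if $\beta\geq (8/(\sqrt{27}-2))^{1/2}\approx1.58$. It also gives the bound $u\leq \beta^{-2}((4+\beta^2)/3)^{3/2}$ and, for $\beta\geq\sqrt8$, uniqueness and strict stability. Uniqueness, stability, and symmetry of positive solutions and of global minimizers are left open there for $\beta<\sqrt8$. We know of no later improvement of these ranges.

\medbreak

To state our results, let $H:=H^2(\Omega)\cap H^1_0(\Omega)$ and
\[
Q(\phi):=\int_\Omega|\Delta\phi|^2+\beta|\nabla\phi|^2-\phi^2\,dx,\qquad J_\beta(\phi):=\frac12Q(\phi)+\frac14\int_\Omega\phi^4\,dx.
\]
A \emph{solution} of \eqref{efk} is a critical point of $J_\beta$ in $H\cap L^4(\Omega)$. It is \emph{stable} if $Q(\phi)+3\int_\Omega u^2\phi^2\geq0$ for all $\phi\in H$, and \emph{strictly stable} if equality forces $\phi=0$.

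Let $\mu$ be the positive root of $\mu^2+\beta\mu=1$, so that \eqref{mas} reads $\lambda_1<\mu$. Let $U$ be the separatrix of the damped Duffing equation,
\begin{equation}\label{duffing}
U''+\beta U'=U-U^3\quad\text{ in }\R,\qquad \lim_{t\to-\infty}e^{-\mu t}U(t)=1.
\end{equation}
This function is positive, and we set
\[
m_\beta:=\sup_\R U,\qquad \kappa_\beta:=\sup_\R\Big(-\frac{U'}{U}\Big).
\]
One has $1\leq m_\beta\leq\sqrt2$, and $m_\beta=1$ for $\beta\geq\sqrt8$. By Lemma \ref{l:thresholds} there are unique numbers $\beta_1$, $\beta_2$ such that
\begin{equation}\label{thresholds}
\kappa_{\beta_1}=\beta_1,\qquad \kappa_{\beta_2}=\frac{\beta_2}{2},
\end{equation}
and they satisfy $\frac16<\beta_1<\beta_2<\frac23$. A rough numerical integration, which is not used in any proof, gives $\beta_1\approx0.36$ and $\beta_2\approx0.51$.

The main existence and uniqueness result is the following.

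\begin{theorem}\label{main}
Let $\beta\geq0$ and assume \eqref{mas}. Then
\begin{enumerate}
\item[1)] \eqref{efk} has exactly one stable positive solution $u_\Omega$. It is strictly stable and satisfies $-\mu u_\Omega\leq\Delta u_\Omega\leq\kappa_\beta u_\Omega$.
\item[2)] every positive solution satisfies $u\leq m_\beta$.
\item[3)] if $\beta\geq\beta_1$, or more generally if $\kappa_\beta<\beta+\lambda_1$, then $u_\Omega$ is the only positive solution.
\item[4)] if $\beta\geq\beta_2$, then the global minimizers of $J_\beta$ are exactly $\pm u_\Omega$.
\end{enumerate}
\end{theorem}

Part 1) covers the whole range of $\beta$, and one might expect the same of 3) and 4). This is false: none of the three constants can be improved.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[1)] For $\beta>0$, the supremum of $\max u_\Omega$ over all balls $\Omega$ of all dimensions is $m_\beta$.
\item[2)] For each $\beta\in[0,\beta_1)$ there is a smooth bounded domain, in some $\R^N$, in which \eqref{efk} has at least two positive solutions.
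\item[3)] For each $\beta\in[0,\beta_2)$ there is a smooth bounded domain, in some $\R^N$, in which every global minimizer of $J_\beta$ changes sign.
\end{enumerate}
Moreover, for each fixed $N\geq3$, domains as in 2) and 3) exist in $\R^N$ for all sufficiently small $\beta\geq0$.
\end{theorem}

By uniqueness, $u_\Omega$ has all the symmetries of $\Omega$. In particular, for $\beta\geq\beta_2$ the global minimizers in a ball or an annulus are radial and of one sign; this was known for $\beta>\sqrt{12}-2\lambda_1$ \cite[Corollary 1.6]{BFS}. After showing that radial minimizers bounded by $1$ have one sign, the authors of \cite{BFS} conjecture that this property holds in general. Read as a statement about arbitrary domains and dimensions, the conjecture is true precisely when $\beta\geq\beta_2$.

Theorem \ref{main} also removes the restriction on $\beta$ from the construction of saddle solutions in \cite[Theorem 1.2]{BFS}.

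\begin{theorem}\label{saddle}
For every $\beta\geq0$ the equation $\Delta^2u-\beta\Delta u=u-u^3$ has a bounded solution in $\R^2$ such that $u(x_1,x_2)x_1x_2>0$ whenever $x_1x_2\neq0$.
\end{theorem}

The pair $(u,-\Delta u)$ solves an elliptic system whose reaction term is the vector field of \eqref{duffing}. In place of cooperativity, which is used in \cite{BFS} and is lost for $\beta<\sqrt8$, we use the invariance of the convex hull of the separatrix. Convex invariant sets for systems are due to Weinberger \cite{W} and to Chueh, Conley, and Smoller \cite{CCS}. For a solution with values in this set we prove that $Q(\phi)+\frac32\int u^2\phi^2\geq0$. This is stronger than stability, and it is just enough to adapt the uniqueness argument of T.~Weth recorded in \cite[Remark 6.5]{BFS}. For minimality we use a Picone inequality for fourth order operators, see \cite{J} and the references therein. For Theorem \ref{sharp} we show that solutions in balls of large dimension follow the separatrix. We then use thin pipes to carry the value of $\Delta u/u$ at an interior point of such a ball to other parts of the domain. The pipes are controlled by the dyadic level set argument of Cranston and McConnell \cite{CM} and Chung \cite{C}.

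Sections \ref{s:aux} and \ref{s:apriori} contain the phase plane analysis and the a priori bounds. Theorem \ref{main} is proved in Sections \ref{s:exist}--\ref{s:min}, and Theorem \ref{saddle} in Section \ref{s:saddle}. Sections \ref{s:balls} and \ref{s:pipes} prepare the examples of Theorem \ref{sharp}, which are constructed in Sections \ref{s:sign} and \ref{s:nonuniq}.

We stress that $\beta_1$ and $\beta_2$ are optimal among thresholds independent of the domain and the dimension. We do not determine the thresholds in a fixed dimension, nor whether the two phenomena of Theorem \ref{sharp} can occur in planar or in convex domains.

\section{Auxiliary lemmas}\label{s:aux}

Set $f(s):=s-s^3$, $\nu:=\mu+\beta=1/\mu$, and $a^2:=1+\beta^2/4$. With $v:=-\Delta u$ and $\bu:=(u,v)$, problem \eqref{efk} becomes
\begin{equation}\label{system}
-\Delta\bu=F(\bu)\ \text{ in }\Omega,\quad \bu=0\ \text{ on }\partial\Omega,\qquad F(u,v):=(v,f(u)-\beta v).
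\end{equation}
The curve $(U,U')$ is an orbit of $F$, and $F'(0)$ has eigenvalues $\mu$ and $-\nu$. We also write $L:=-\Delta+\frac\beta2$ and $w:=Lu=v+\frac\beta2u$, so that
\begin{equation}\label{Lform}
Lw=a^2u-u^3,\qquad Q(\phi)=\int_\Omega(L\phi)^2-a^2\phi^2\,dx.
\end{equation}

\begin{lemma}\label{l:region}
Write $m=m_\beta$ and $\kappa=\kappa_\beta$. Then $1\leq m\leq\sqrt2$, $0\leq\kappa\leq1$, and $m=1$ if $\beta\geq\sqrt8$. There are concave functions $h_\pm\in C([0,m])\cap C^1([0,m))$, vanishing at $0$ and $m$, such that
\begin{enumerate}
\item[i)] $h_+$ is smooth and positive in $(0,m)$, $h_+'(0)=\mu$, and $h_+(h_+'+\beta)=f$.
\item[ii)] $h_-'$ is locally Lipschitz in $[0,m)$, $h_-'(0)=\kappa$, and $h_-(h_-'-\beta)\leq f$.
\item[iii)] The compact convex set
\[
K=K_\beta:=\{(u,v):0\leq u\leq m,\ -h_-(u)\leq v\leq h_+(u)\}
\]
is positively invariant under the flow of $F$.
\item[iv)] If $\beta>0$, then $|v+\frac\beta2u|<u\sqrt{a^2-u^2/2}$ on $K\setminus\{0\}$.
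\end{enumerate}
In particular $-\kappa u\leq v\leq\mu u$, and hence $|v|\leq u$, on $K$.
\end{lemma}

\begin{proof}
If $\beta=0$, then $U$ is a translate of $\sqrt2/\cosh t$. Thus $m=\sqrt2$, $\kappa=1$, and we take $h_\pm(s)=s\sqrt{1-s^2/2}$.

Let $\beta>0$. The energy $E:=\frac12U'^2-\frac12U^2+\frac14U^4$ satisfies $E(-\infty)=0$ and $E'=-\beta U'^2$. Hence $E<0$, $0<U<\sqrt2$, $|U'|<U$, and $(U,U')\to(1,0)$ as $t\to\infty$. For $W:=U''^2-U'U'''$, differentiation of \eqref{duffing} gives
\begin{equation}\label{curv}
(e^{\beta t}W)'=6e^{\beta t}UU'^3,\qquad W(-\infty)=0.
\end{equation}
Where the orbit is a graph over the $u$-axis, its second derivative is $-W/U'^3$.

Let $t_0\leq\infty$ be the first zero of $U'$, and define $h_+(U(t)):=U'(t)$ for $t\leq t_0$. By \eqref{curv}, $h_+$ is concave, and i) holds with $U(t_0)$ in place of $m$. If $t_0=\infty$, then $m=1$ and $\kappa=0$, and we take $h_-=0$.

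If $t_0<\infty$, then $U''(t_0)<0$. The function $q:=U'/U$ solves $q'=1-U^2-q^2-\beta q$, with $q(t_0)=q(\infty)=0$ and $q'(t_0)<0$. Let $t_1$ be the first zero of $q'$ after $t_0$, and let $\tilde\kappa:=-q(t_1)>0$. At $t_1$ we have $U''=q^2U$, and therefore
\begin{equation}\label{t1}
U(t_1)^2=1+\beta\tilde\kappa-\tilde\kappa^2,\qquad W(t_1)=2\tilde\kappa^2U(t_1)^4>0.
\end{equation}
Since $e^{\beta t}W$ decreases on $[t_0,t_1]$, it is positive there. Define $h_-(U(t)):=-U'(t)$ for $t\in[t_0,t_1]$, and $h_-(s):=\tilde\kappa s$ for $s\leq U(t_1)$. The slopes agree at $U(t_1)$, so $h_-$ is $C^1$ and concave. The difference $f-h_-(h_-'-\beta)$ vanishes on the first piece and equals $s(U(t_1)^2-s^2)\geq0$ on the second.

In both cases the region between the graphs of $-h_-$ and $h_+$ is bounded by an arc of the orbit and by a segment along which $F$ does not point outwards. Hence it is positively invariant and contains the whole orbit. It follows that $m=U(t_0)$, and that $\kappa=\tilde\kappa$ if $t_0<\infty$. This proves i)--iii).

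Let $Y(u,v):=a^2u^2-\frac12u^4-(v+\frac\beta2u)^2$. Along the orbit $(e^{\beta t}Y)'=\frac\beta2e^{\beta t}U^4$, so $Y>0$ there. Also $Y(1,0)=\frac12$. Each point of $K\setminus\{0\}$ has the form $s\bp$, where $0<s\leq1$ and $\bp$ is on the orbit or equals $(1,0)$. As $Y(s\bp)\geq s^2Y(\bp)$, we obtain iv).

Finally, let $\beta\geq\sqrt8$. The triangle $\{u\geq0,\ 0\leq v\leq\frac\beta2(1-u)\}$ is positively invariant, because $(v+\frac\beta2u)'=(1-u)(u+u^2-\frac{\beta^2}4)\leq0$ on its hypotenuse. Thus $m=1$.
\end{proof}

\begin{lemma}\label{l:thresholds}
The function $\beta\mapsto\kappa_\beta$ is nonincreasing. The equations \eqref{thresholds} have unique solutions, and $\frac16<\beta_1<\beta_2<\frac23$.
\end{lemma}

\begin{proof}
Replacing $\beta$ by $\beta'>\beta$ adds to $F$ the field $(0,-(\beta'-\beta)v)$, which does not point out of $K_\beta$. So $K_\beta$ remains positively invariant. The separatrix for $\beta'$ leaves the origin with a slope in $(0,\mu)$, hence it lies in $K_\beta$, and $\kappa_{\beta'}\leq\kappa_\beta$.

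Let $0<\beta<\sqrt8$. Then $(1,0)$ is a focus, so $t_0<\infty$. The zeros $t_0$ of $U'$ and $t_1$ of $q'$ are simple, since $U''(t_0)<0$ and $q''(t_1)=-2UU'>0$. Hence $\kappa=-q(t_1)$ depends continuously on $\beta$. By \eqref{t1},
\begin{equation}\label{balance}
(1-\kappa^2)^2-\beta^2\kappa^2=-4E(t_1)=4\beta\int_{-\infty}^{t_1}U'^2\,dt.
\end{equation}
The left side decreases in $\kappa\in[0,1]$. The integral is at least $\int_0^mh_+$, and at most the area of $K_0$, which is $\frac43$. If $\beta=\frac16$ and $\kappa\leq\frac16$, we would get $\frac{17}{18}\leq\frac89$. So $\kappa_{1/6}>\frac16$.

Next let $g(s):=\mu s\sqrt{1-s^2/c^2}$ with $c^2:=(1+3\mu^2)/2$. From $\sqrt{1-x}\leq1-x/2$ we get $g(g'+\beta)\leq f$, and so $(g^2-h_+^2)'\leq-2\beta(g-h_+)$. Hence $c\leq m$ and $g\leq h_+$ on $[0,c]$. The right side of \eqref{balance} is thus at least $\frac43\beta\mu c^2=\frac23(1-\mu^2)(1+3\mu^2)$. For $\beta=\frac23$ we have $\mu=(\sqrt{10}-1)/3$ and this number exceeds $\frac45$, while the left side equals $\frac{20}{27}$ at $\kappa=\frac13$. So $\kappa_{2/3}<\frac13$. The lemma follows by continuity and monotonicity.
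\end{proof}

\subsection{Regularity}

In large dimensions the cubic term is supercritical, so we record the following fact.

\begin{lemma}\label{l:reg}
Every nonnegative solution is smooth in $\overline\Omega$ and solves \eqref{system} classically. If $\lambda_1\geq\mu$, then zero is the only solution and it is stable. If $\lambda_1<\mu$, then zero is unstable.
\end{lemma}

\begin{proof}
For $0\leq\eta\in C_c^\infty(\Omega)$, test the equation with $\phi:=(-\Delta)^{-1}(-\Delta+\beta)^{-1}\eta\geq0$. Since $f(u)\leq1$, we get $\int u\eta=\int f(u)\phi\leq\int\phi\leq C\int\eta$. So $u$ is bounded and $u=(-\Delta)^{-1}(-\Delta+\beta)^{-1}f(u)$. Second order regularity theory now applies, after odd reflections in the case of a hyperrectangle. The other claims follow from $Q(u)=-\int u^4$ and $Q(\phi)\geq(\lambda_1^2+\beta\lambda_1-1)\int\phi^2$, with equality for the first eigenfunction.
\end{proof}

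\section{A priori bounds}\label{s:apriori}

\begin{proposition}\label{p:apriori}
Every nonnegative solution satisfies $u\leq m$ and $v\leq h_+(u)$. If $\kappa<\beta+\lambda_1$, then $\bu$ takes values in $K$.
\end{proposition}

\begin{proof}
Let $u\not\equiv0$. Since $(-\Delta+\nu)(\mu u-v)=u^3$, we have $v<\mu u$ in $\Omega$.

Fix $c\in(0,m)$. Let $h$ equal $h_+$ on $[0,c]$ and the tangent line of $h_+$ at $c$ on $[c,\infty)$. We claim that $f\leq h(h'+\beta)$ on $[0,\infty)$. Indeed, on $[c,\infty)$ the right side is affine, equals $f(c)$ at $c$, and has slope $f'(c)-h_+(c)h_+''(c)\geq f'(c)$, while $f$ is concave. As $h\geq h_+>0$ on $(0,1)$, it follows that $h'+\beta>0$ on $[0,1)$.

For $s>1$ let $h_s(r):=sh(r/s)$ and $\zeta_s:=v-h_s(u)$. Suppose that $\zeta_s$ has a local maximum at $x\in\Omega$. By concavity, so does $v-h_s'(u(x))u$. Hence, at $x$,
\begin{equation}\label{touch}
0\leq f(u)-(h_s'(u)+\beta)v\leq-(1-s^{-2})u^3-(h_s'(u)+\beta)\zeta_s.
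\end{equation}
Let $S:=\{u\geq1\}$, a compact subset of $\Omega$. If $\zeta_s\leq0$ on $S$, then $\zeta_s\leq0$ in $\Omega$, because \eqref{touch} excludes a positive maximum at a point where $u<1$. Using \eqref{touch} again, we then get $\zeta_s<0$ on $S$. Thus the set of $s>1$ with $\zeta_s\leq0$ on $S$ is both open and closed in $(1,\infty)$. It contains all large $s$, since $h_s(u)\to\mu u$ uniformly. Letting $s\to1$, we obtain $v\leq h(u)$ in $\Omega$.

At a maximum point of $u$ we have $v\geq0$, so $h(\max u)\geq0$. As $c\to m$, $h_+(c)$ tends to zero and $h_+'(c)$ stays below a negative constant. Therefore $\max u\leq m$ and $v\leq h_+(u)$.

Now let $\zeta:=v+h_-(u)$ and $\omega:=\{\zeta<0\}$. In $\omega$ we have $v<0$, and hence $u<m$. By concavity and Lemma \ref{l:region} ii),
\[
-\Delta\zeta\geq f(u)+(h_-'(u)-\beta)v\geq(h_-'(u)-\beta)\zeta\geq(\kappa-\beta)\zeta\quad\text{ weakly in }\omega.
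\]
Test with $(-\zeta-\eps)^+$, which has compact support in $\omega$, use the Poincar\'e inequality, and let $\eps\to0$. This gives $\lambda_1\int_\omega\zeta^2\leq(\kappa-\beta)\int_\omega\zeta^2$. So $\omega$ is empty if $\kappa<\beta+\lambda_1$.
\end{proof}

\section{Existence of positive solutions}\label{s:exist}

Let $\varphi_1>0$ be the first Dirichlet eigenfunction, with $\max\varphi_1=1$.

\begin{proposition}\label{p:exist}
Let $\beta>0$, $\lambda_1<\mu$, and $\delta:=\frac12\sqrt{(\mu-\lambda_1)(\nu-1)^3}$. Then \eqref{system} has a solution with values in $K$ such that $u\geq\frac{\delta}{\nu+1}\varphi_1$.
\end{proposition}

\begin{proof}
Let $\Phi_t$ be the flow of $F$, and let $z(u,v):=v+\nu u$. Note that $\nu>1$ and that $(\nu-1)u\leq z\leq(\nu+1)u$ on $K$. Along the flow in $K$ we thus have $z'=\mu z-u^3\geq\lambda_1z$ whenever $z\leq2\delta$. Consequently
\begin{equation}\label{growth}
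z(\Phi_t(\bp))\geq\min\{e^{\lambda_1t}z(\bp),2\delta\}\qquad\text{ for }\bp\in K,\ t\geq0.
\end{equation}
The set
\[
{\cal C}:=\{\bu\in L^2(\Omega)^2:\bu\in K\text{ and }z(\bu)\geq\delta\varphi_1\text{ a.e.}\}
\]
is closed, bounded, and convex. It contains $(\delta\varphi_1/\nu,0)$, since $\delta\leq\nu/2$. For $t>0$ with $e^{\lambda_1t}\leq2$, define $T_t\bu:=(I-t\Delta)^{-1}\Phi_t(\bu)$, with Dirichlet boundary conditions.

Since $0\in K$, the set $K$ is an intersection of half-planes $\{\bp:\bp\cdot e\leq c\}$ with $c\geq0$. By Lemma \ref{l:region} iii) and the maximum principle, $T_t\bu$ has values in $K$ for $\bu\in{\cal C}$. By \eqref{growth},
\[
z(T_t\bu)\geq\frac{e^{\lambda_1t}}{1+\lambda_1t}\,\delta\varphi_1\geq\delta\varphi_1.
\]
So $T_t$ is a compact continuous map of ${\cal C}$ into itself, and Schauder's theorem gives a fixed point $\bu_t$. It solves $-\Delta\bu_t=(\Phi_t(\bu_t)-\bu_t)/t$. As $t\to0$ we have $(\Phi_t-I)/t\to F$ uniformly on $K$. Hence a subsequence of $\bu_t$ converges, weakly in $H_0^1$ and strongly in $L^2$, to a solution $\bu\in{\cal C}$ of \eqref{system}.
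\end{proof}

\section{Stability of positive solutions}\label{s:stab}

The first three parts of Theorem \ref{main} rest on the next inequality.

\begin{proposition}\label{p:stab}
Let $\beta>0$ and let $u$ be a positive solution such that $\bu$ takes values in $K$. Then
\begin{equation}\label{key}
Q(\phi)+\frac32\int_\Omega u^2\phi^2\,dx\geq0\qquad\text{ for all }\phi\in H.
\end{equation}
\end{proposition}

We first show how it is used.

\begin{proof}[Proof of Theorem \ref{main} 1)--3)]
If $\beta>0$, let $u$ be given by Proposition \ref{p:exist}. It satisfies \eqref{key} and $-\kappa u\leq v\leq\mu u$. If $\beta=0$, let $u$ be a limit of these solutions as $\beta\to0$, which exists along a sequence because $\bu$ is uniformly bounded. Then $u$ satisfies \eqref{key} and $|v|\leq u$. It is nontrivial because $Q(\varphi_1)<0$, and hence positive by the strong maximum principle. In both cases $u$ is strictly stable by \eqref{key}.

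Let $\tilde u$ be any nonnegative stable solution. Subtracting the two equations and testing with $\phi:=u-\tilde u$, we get
\begin{align*}
0&=Q(\phi)+\int(u^2+u\tilde u+\tilde u^2)\phi^2\\
&=\frac23\Big(Q(\phi)+\frac32\int u^2\phi^2\Big)+\frac13\Big(Q(\phi)+3\int\tilde u^2\phi^2\Big)+\int u\tilde u\phi^2.
\end{align*}
All three terms are nonnegative, so the continuous function $\tilde u/u$ takes only the values $0$ and $1$. Since zero is unstable, $\tilde u=u$. This proves 1).

Part 2) is contained in Proposition \ref{p:apriori}. If $\beta\geq\beta_1$, then $\kappa\leq\beta<\beta+\lambda_1$ by Lemma \ref{l:thresholds}. The condition $\kappa<\beta+\lambda_1$ forces $\beta>0$, because $\kappa_0=1$. Under this condition every positive solution is stable, by Propositions \ref{p:apriori} and \ref{p:stab}, and 3) follows from 1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:stab}]
Let $\rho(s):=\sqrt{a^2-s^2/2}$, which is smooth and positive on $[0,\sqrt2]$, and let $h(s):=s\rho(s)$. Then
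\[
h'=\frac{a^2-s^2}{\rho},\qquad h''=-\frac{s(3a^2-s^2)}{2\rho^3},\qquad h-sh'\geq0.
\]
Below, these functions are evaluated at $u$. By Lemma \ref{l:region} iv), $\zeta:=w+h$ satisfies $0<\zeta<2h$ in $\Omega$. Since $Lw=hh'$ by \eqref{Lform},
\[
L\zeta=h'\zeta+\frac\beta2(h-uh')-h''|\nabla u|^2\geq V\zeta,\qquad V:=h'+\frac{3a^2-u^2}{4\rho^4}|\nabla u|^2.
\]
Testing with $\psi^2/\zeta$ gives $\int|\nabla\psi|^2+\frac\beta2\psi^2\geq\int V\psi^2$ for $\psi\in C_c^\infty(\Omega)$. As $V$ is bounded, this holds for all $\psi\in H_0^1(\Omega)$. We take $\psi=\sqrt\rho\,\phi$ and note that, since $u^2\leq2$,
\[
\frac{|\nabla\sqrt\rho|^2}{\rho}=\frac{u^2}{16\rho^4}|\nabla u|^2\leq\frac{3a^2-u^2}{4\rho^4}|\nabla u|^2.
\]
It follows that
\[
\int\rho\,\phi L\phi=\int|\nabla\psi|^2+\frac\beta2\psi^2-|\nabla\sqrt\rho|^2\phi^2\geq\int\rho h'\phi^2=\int(a^2-u^2)\phi^2.
\]
Therefore
\[
\int(L\phi)^2\geq\int2\rho\,\phi L\phi-\rho^2\phi^2\geq\int\Big(a^2-\frac32u^2\Big)\phi^2,
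\]
which is \eqref{key}.
\end{proof}

From now on we set $u_\Omega:=0$ if $\lambda_1\geq\mu$. In all cases $u_\Omega$ is then the only nonnegative stable solution, and $|\Delta u_\Omega|\leq u_\Omega\leq\sqrt2$.

\section{Positivity of global minimizers}\label{s:min}

\begin{proof}[Proof of Theorem \ref{main} 4)]
Let $u=u_\Omega$. Since $\beta\geq\beta_2$, we have $\kappa\leq\beta/2$, and hence $w\geq0$. Let $\phi\in C^2(\overline\Omega)$ vanish on $\partial\Omega$; such functions are dense in $H$. With $\theta:=\phi/(u+\eps)$,
\[
L(\theta\phi)=2\theta L\phi-\theta^2L(u+\eps)-2(u+\eps)|\nabla\theta|^2\leq2\theta L\phi-\theta^2w.
\]
Multiplying by $w$ and integrating, we find
\[
\int(a^2-u^2)\frac{u}{u+\eps}\phi^2=\int wL(\theta\phi)\leq\int2\theta wL\phi-\theta^2w^2\leq\int(L\phi)^2.
\]
Letting $\eps\to0$, we obtain $Q(\phi)+\int u^2\phi^2\geq0$ on $H$. Since $J_\beta(u)=-\frac14\int u^4$, every $\phi\in H\cap L^4$ satisfies
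\[
J_\beta(\phi)-J_\beta(u)=\frac12\Big(Q(\phi)+\int u^2\phi^2\Big)+\frac14\int(\phi^2-u^2)^2\geq0.
\]
In case of equality, $\phi/u\in H^1_{loc}(\Omega)$ takes only the values $\pm1$, so it is constant.
\end{proof}

\section{Saddle solution}\label{s:saddle}

\begin{proof}[Proof of Theorem \ref{saddle}]
Extend $u_{(0,R)^2}$ to $\R^2$ by odd reflections. These are entire solutions with $|\Delta u|\leq|u|\leq\sqrt2$. Along a sequence $R\to\infty$ they converge in $C^4_{loc}$ to a solution $u$ which is odd in each variable. In the first quadrant $u\geq0$ and $-\Delta u+u\geq0$. Moreover, \eqref{key} holds for all smooth $\phi$ with compact support in this quadrant. A sufficiently dilated test function has $Q(\phi)<0$, so $u\not\equiv0$. By the strong maximum principle, $u>0$ in the quadrant.
\end{proof}

\section{Solutions in balls}\label{s:balls}

Let $\bu_R=(u_R,v_R)$ correspond to $u_\Omega$ for $\Omega=B_R\subset\R^N$. It is radial. After rescaling to the unit ball, it depends continuously in $C^2$ on $(\beta,R)$. Indeed, the family is locally compact by elliptic estimates, and every limit is a nonnegative stable solution.

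\begin{lemma}\label{l:balls}
\begin{enumerate}
\item[i)] Let $\beta>0$. Every point of the orbit $(U,U')$ is a limit of values of $\bu_R$, for suitable radii $R$ and dimensions $N\to\infty$.
\item[ii)] Let $N$ be fixed. For all sufficiently small $\beta\geq0$ there is a ball in which $v_R+\beta u_R<0$ somewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Fix $T>0$ and let $c:=\sqrt{\mu(\nu-1)^3}/(4\nu+4)\in(0,1)$. By Proposition \ref{p:exist}, $\liminf_{R\to\infty}u_R(r)\geq2c$ for every $r$ and $N$. Since $u_r(r)=0$, continuity gives a radius $R_N$ with $u_{R_N}(\sqrt{2NT})=c$. As $\lambda_1(B_{R_N})<1$, Hardy's inequality yields $R_N\geq(N-2)/2$. Hence
\[
\bp_N(t):=\bu_{R_N}(\sqrt{-2Nt})\in K
\]
is defined on intervals which exhaust $(-\infty,0]$. Integrating \eqref{system} over balls, we get
\[
\bp_N'(t)=\int_0^1F(\bp_N(s^2t))\,Ns^{N-1}\,ds.
\]
So the $\bp_N$ are uniformly Lipschitz. A subsequence converges locally uniformly to a solution $\bp:(-\infty,0]\to K$ of $\bp'=F(\bp)$ whose first component at $-T$ is $c$. The energy decreases strictly along $\bp$. Therefore, as $t\to-\infty$, $\bp$ tends to an equilibrium in $K$ other than the energy minimum $(1,0)$, that is, to the origin. Thus $\bp=(U,U')(\cdot+\tau)$ with $U(\tau-T)=c$. Since $\tau\geq T+\min U^{-1}(c)$ and $T$ is arbitrary, i) follows.

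ii) By continuity we may take $\beta=0$. Suppose that $v_R\geq0$ for all $R$, so that $u_R$ is radially nonincreasing. Let $(u,v)$ be a local limit along a sequence $R\to\infty$. At infinity $(u,v)$ tends to a zero of $F$, which is not the origin by \eqref{key}. Hence $u\geq1$, and $v\geq0$ is subharmonic and tends to zero. So $(u,v)\equiv(1,0)$.

By uniqueness for the radial initial value problem, $\bu_R(0)\neq(1,0)$. Divide $\bu_R-(1,0)$ by its norm at the origin. A subsequence converges locally to a nontrivial radial solution $(\phi,\psi)$ of $-\Delta\phi=\psi$, $-\Delta\psi=-2\phi$ in $\R^N$, with $\psi\geq0$. The function $Z:=\psi+i\sqrt2\phi$ solves $\Delta Z=\gamma^2Z$ with $\gamma=2^{1/4}e^{-i\pi/4}$, so it is a nonzero multiple of $r^{1-N/2}I_{N/2-1}(\gamma r)$. By the asymptotics of modified Bessel functions, $Z\sim Cr^{(1-N)/2}e^{\gamma r}$ with $C\neq0$. Hence $\psi=\operatorname{Re}Z$ changes sign, a contradiction.
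\end{proof}

Theorem \ref{sharp} now reduces to the following statement, which is proved in the remaining sections.

\begin{proposition}\label{p:examples}
Let $N\geq3$ and $\beta\geq0$. Let $D_*\subset\R^N$ be a ball, let $\bu_*=(u_*,v_*)$ correspond to $u_{D_*}>0$, and let $o\in D_*$. Write $\mathbf b=(b_1,b_2):=\bu_*(o)$.
\begin{enumerate}
\item[i)] If $b_2+\frac\beta2b_1<0$, there is a smooth bounded domain in $\R^N$ in which every global minimizer changes sign.
\item[ii)] If $b_2+\beta b_1<0$, there is a smooth bounded domain in $\R^N$ in which \eqref{efk} has an unstable positive solution.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{sharp}]
Part 1) follows from Lemma \ref{l:balls} i) and Theorem \ref{main} 2). If $0<\beta<\beta_1$, then $\kappa_\beta>\beta$, so $U'+\beta U<0$ somewhere. If $0<\beta<\beta_2$, then likewise $U'+\frac\beta2U<0$ somewhere. In each case Lemma \ref{l:balls} i) provides the ball needed in Proposition \ref{p:examples}. For fixed $N\geq3$ and small $\beta\geq0$ we use Lemma \ref{l:balls} ii) instead. Finally, a domain with an unstable positive solution satisfies \eqref{mas}, so it also carries the stable one.
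\end{proof}

\section{Domains with thin pipes}\label{s:pipes}

Let $N\geq3$. Let $D_0,\dots,D_n$ be open balls with disjoint closures, and let $D$ be their union. For $1\leq j\leq n$ let $\Sigma_j$ be a closed segment from a point $p_j\in D_0$ to a point $o_j\in D_j$, on the line through the centers of these two balls. We assume that the segments are disjoint and that $\Sigma_j$ meets no other closed ball. Their union $\Sigma$ is a polar set. We call the points $p_j$, $o_j$ \emph{mouths}.

In coordinates $(t,x')$ in which $\Sigma_j=[0,\ell]\times\{0\}$, define the \emph{pipe} $P_j:=[0,\ell]\times\{|x'|<\eps\}$ and its \emph{wall} $[0,\ell]\times\{\eps\leq|x'|\leq2\eps\}$. The \emph{room} $R_i$ is obtained by removing all pipes and walls from $D_i$, together with the following small solids of revolution, which make the boundary smooth. At each end of a wall we remove a rounded rim, which is the $\eps$-dilate of a fixed one and lies in $\{\eps\leq|x'|\leq2\eps\}$. Where the outer side of a wall crosses $\partial D_i$, we round off the edge at scale $\eps$, in the same way for congruent balls. Then
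\[
\Omega_\eps:=R_0\cup\dots\cup R_n\cup P_1\cup\dots\cup P_n
\]
is a smooth bounded domain in which the pipes communicate with the rooms only at the mouths. It agrees with $D$ outside a $C\eps$-neighborhood of $\Sigma$, and it has interior and exterior tangent balls of radius $c\eps$. Here and below $c,C>0$ do not depend on the small parameter $\eps$, and we pass to subsequences of $\eps\to0$ without relabeling.

Let $d:=\operatorname{dist}(\cdot,\partial\Omega_\eps)$, and fix points $\bar x_i\in D_i\setminus\Sigma$. We need two geometric facts.
\begin{enumerate}
\item[(G1)] $|\{x\in\Omega_\eps:d(x)<r\}|\leq Cr$ for all $r>0$.
\item[(G2)] Any $x\in R_i$ is joined to $\bar x_i$ by a chain of at most $C(1+|\log d(x)|)$ overlapping balls whose doubles lie in $\Omega_\eps$. Any $x\in P_j$ is joined to $\bar x_j$ by at most $C(\eps^{-1}+|\log d(x)|)$ such balls.
\end{enumerate}
For $r\leq\eps$, (G1) follows from the bounds on the area and curvature of $\partial\Omega_\eps$. For $r\geq\eps$, the set in question lies within $Cr$ of $\Sigma\cup\partial D$. For (G2), first move along the normal to distance $c\eps$ from the boundary. In a room, a bounded number of further balls leads to a straight path along which the distance to $\Sigma\cup\partial D$ grows linearly. In a pipe, follow the axis to $R_j$.

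Let $G_\eps$ and $G$ denote the Dirichlet Green functions of $-\Delta$ in $\Omega_\eps$ and $D$, extended by zero, and also the corresponding operators. Both are at most $C|x-y|^{2-N}$. For $x\in D\setminus\Sigma$, any local limit of $G_\eps(x,\cdot)$ differs from $G(x,\cdot)$ by a bounded harmonic function in $D\setminus\Sigma$ which vanishes on $\partial D\setminus\Sigma$. This function is zero because $\Sigma$ is polar. By H\"older's inequality and dominated convergence, on a fixed ball containing all $\Omega_\eps$,
\begin{equation}\label{Gconv}
\|G_\eps\|_{L^N\to L^\infty}\leq C,\qquad\|G_\eps-G\|_{L^N\to L^{3N}}\to0.
\end{equation}
If $\phi\in C^2(\overline D)$ vanishes on $\partial D$, the functions $\phi_\eps:=G_\eps(-1_D\Delta\phi)$ are admissible in $\Omega_\eps$, converge to $\phi$ in $L^2$, and satisfy $Q(\phi_\eps)\to Q(\phi)$. Consequently:
\begin{enumerate}
\item[(S)] An a.e.\ limit of uniformly bounded stable solutions in $\Omega_\eps$ is stable in each $D_i$.
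\end{enumerate}

Solutions will be exponentially small in parts of $\Omega_\eps$, so we measure them against a weight. Let $I$ be either $\{0,\dots,n\}$ or $\{1,\dots,n\}$. For $i\in I$ fix a nonzero $0\leq\chi_i\in C_c^\infty(D_i\setminus\Sigma)$, and set
\[
\chi:=\sum_{i\in I}\chi_i,\qquad\Psi=\Psi_\eps:=G_\eps\chi.
\]
Put $s_i:=1$ for $i\in I$, and $s_0:=\Psi(\bar x_0)$ if $0\notin I$. Since $0\leq-\Delta\Psi=\chi\leq C\Psi$, Harnack's inequality and (G2) give
\begin{equation}\label{harnack}
\begin{aligned}
|\log(\Psi/s_i)|&\leq C(1+|\log d|)&&\text{ in }R_i,\\
|\log\Psi|&\leq C(\eps^{-1}+|\log d|)&&\text{ in }P_j.
\end{aligned}
\end{equation}
Thus $\Psi/s_i\to\Psi_i>0$ locally smoothly in $D_i\setminus\Sigma$, and $\Psi_i=G\chi_i$ for $i\in I$. The next lemma is an analytic version of the argument in \cite{CM,C}.

\begin{lemma}\label{l:chung}
For every measurable $S\subset\Omega_\eps$,
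\[
G_\eps(1_S\Psi)\leq C\big(|S|^{\frac3{2N}}+\eps^{1-\frac2N}\big)\Psi\qquad\text{ in }\Omega_\eps.
\]
\end{lemma}

\begin{proof}
For $l\in\mathbb Z$ let $S_l:=S\cap\{2^l\leq\Psi<2^{l+1}\}$. The bound $G_\eps\leq C|x-y|^{2-N}$ gives $G_\eps(1_{S_l}\Psi)\leq C2^l|S_l|^{2/N}$. Hence
\[
G_\eps(1_{S_l}\Psi)\leq C|S_l|^{2/N}\Psi
\]
on $\{\Psi\geq2^l\}$. On $\{\Psi<2^l\}$ the left side is harmonic and the right side is superharmonic, so the inequality holds everywhere. It remains to sum over $l$.

By \eqref{harnack} and (G1), $|S_l\cap R_i|\leq Ce^{-c|l-\log_2s_i|}$. Therefore
\[
\sum_l|S_l\cap R_i|^{\frac2N}\leq|S|^{\frac3{2N}}\sum_l|S_l\cap R_i|^{\frac1{2N}}\leq C|S|^{\frac3{2N}}.
\]
Likewise $|S_l\cap P_j|\leq Ce^{-c|l|}$ for $|l|\geq C/\eps$, while $|P_j|\leq C\eps^{N-1}$. So $\sum_l|S_l\cap P_j|^{2/N}\leq C\eps^{-1}\eps^{2(N-1)/N}=C\eps^{1-2/N}$.
\end{proof}

\begin{lemma}\label{l:kernel}
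Let $\xi_\eps\in\Omega_\eps$ be arbitrary and $k_{i,\eps}:=s_iG_\eps(\xi_\eps,\cdot)/\Psi(\xi_\eps)$. Along a subsequence, $\xi_\eps$ stays in one room or pipe, $\xi_\eps\to\xi$, and $k_{i,\eps}\to k_i$ locally uniformly in $D_i\setminus(\Sigma\cup\{\xi\})$. Moreover:
\begin{enumerate}
\item[a)] $k_i$ extends to a nonnegative superharmonic function in $D_i$, and $\int_Sk_i\Psi_i\leq C|S|^{3/(2N)}$ for $S\subset D_i$.
\item[b)] If $|g_\eps|\leq C\Psi$ and $g_\eps/s_i\to g_i$ a.e.\ in $D_i$ for each $i$, then
\[
\frac{G_\eps g_\eps(\xi_\eps)}{\Psi(\xi_\eps)}\to\sum_{i=0}^n\int_{D_i}k_ig_i.
\]
In particular, $\sum_{i\in I}\int k_i\chi_i=1$.
\item[c)] $k_{i,\eps}$ is uniformly bounded in $R_i$ outside any neighborhood of $\xi$ and the mouths. If $\xi_\eps\notin R_i$, or if $\xi$ is a mouth, then $k_i$ is a nonnegative combination of the functions $G(p,\cdot)$, where $p$ runs over the mouths in $D_i$.
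\item[d)] If $0\notin I$, then $\Psi/s_0$ is uniformly bounded in $R_0$ outside any neighborhood of the mouths, and $\Psi_0=\sum_jc_jG(p_j,\cdot)$ with $c_j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l:chung}, for $S\subset R_i$,
\begin{equation}\label{ui}
\int_Sk_{i,\eps}\,\Psi/s_i\leq C\big(|S|^{\frac3{2N}}+\eps^{1-\frac2N}\big).
\end{equation}
So the positive functions $k_{i,\eps}$, which are harmonic away from $\xi_\eps$, are bounded in $L^1_{loc}(D_i\setminus\Sigma)$, and a subsequence converges. Closed polar sets are removable for nonnegative superharmonic functions \cite[Chapter 5]{AG}. Together with Fatou's lemma this gives a). In b) the pipes contribute $o(1)$ by Lemma \ref{l:chung}, and in the rooms we pass to the limit using \eqref{ui} and Egorov's theorem. The last claim in b) is the case $g_\eps=\chi$.

By \eqref{harnack} and (G1), $\int_{R_i}(\Psi/s_i)^{\theta}\leq C$ if $|\theta|$ is small. With \eqref{ui} and H\"older's inequality this gives $\int_{R_i}k_{i,\eps}^\theta\leq C$ for some $\theta>0$. Restrict $k_{i,\eps}$ to $R_i$ and extend it by zero. The result is continuous and subharmonic away from the ends of the pipes and, if $\xi_\eps\in R_i$, from $\xi_\eps$. Nonnegative subharmonic functions satisfy
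\[
\sup_{B_r}k\leq C_\theta\Big(r^{-N}\int_{B_{2r}}k^\theta\Big)^{1/\theta}\qquad\text{ for every }\theta>0,
\]
see \cite[Theorem 9.20]{GT}. This proves the bound in c). If $\xi_\eps\notin R_i$ or $\xi$ is a mouth, it also shows that $k_i$ is bounded away from the mouths, and then boundary estimates give $k_i=0$ on $\partial D_i\setminus\Sigma$. Since $\Sigma$ is polar, $k_i$ is harmonic in $D_i$ except at the mouths. B\^ocher's theorem and the maximum principle give the stated form. The proof of d) is the same.
\end{proof}

We also use the following classical fact. Let $k\geq0$ be superharmonic in $D_i$, and let $\tau$ be a finite signed measure on $D_i$ with $\int k\,d|\tau|<\infty$. Then
\begin{equation}\label{pairing}
G\tau\geq0\ \text{ a.e.}\quad\Longrightarrow\quad\int k\,d\tau\geq0.
\end{equation}
Indeed, $k$ is the increasing limit of potentials $Gg_l$ of bounded functions $g_l\geq0$, and $\int Gg_l\,d\tau=\int g_l\,G\tau\geq0$.

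For the next two sections, fix a line through $o$ and the center of $D_*$, called the axis. Fix also $0\leq\chi_*\in C_c^\infty(D_*)$, supported off the axis, whose Green potential in $D_*$ equals $1$ at $o$.

\section{Sign-changing global minimizers}\label{s:sign}

\begin{proof}[Proof of Proposition \ref{p:examples} i)]
Choose coordinates such that the axis is the $x_1$-axis and $\overline{D_*}\subset\{x_1>0\}$. Take $n=1$, $I=\{0,1\}$, and $(D_1,o_1,\chi_1)=(D_*,o,\chi_*)$. Let $(D_0,p_1,\chi_0)$ be the mirror image in $\{x_1=0\}$. Then $u=u_\eps:=u_{\Omega_\eps}$ is even in $x_1$. By \eqref{Gconv}, $\bu_\eps=G_\eps F(\bu_\eps)$ converges a.e.\ to a solution in $D$. By (S) and uniqueness, this limit is $\bu_*$ in $D_1$ and its mirror image in $D_0$. In particular $u>0$ for small $\eps$.

\emph{Step 1: the sign of $w$ in the pipe.} The number $\Theta_\eps:=\sup|\bu_\eps|/\Psi$ is finite by Hopf's lemma. If $\Theta_\eps\to\infty$, then Lemma \ref{l:kernel} b) with $g_\eps=F(\bu_\eps)/\Theta_\eps$ gives $|\bu_\eps(\xi_\eps)|/(\Theta_\eps\Psi(\xi_\eps))\to0$ for every choice of $\xi_\eps$, which is absurd. So $|\bu_\eps|\leq C\Psi$.

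Let $\Gamma:=\Omega_\eps\cap\{x_1=0\}$ and $\xi_\eps\in\Gamma$. By Lemma \ref{l:kernel}, $k_0=\alpha_0G(p_1,\cdot)$ and $k_1=\alpha_1G(o_1,\cdot)$ with $\alpha_0+\alpha_1=1$. Taking $g_\eps=F(\bu_\eps)$, we get $\bu_\eps(\xi_\eps)/\Psi(\xi_\eps)\to\mathbf b$. Therefore, for small $\eps$,
\begin{equation}\label{wneg}
w\leq-cu\qquad\text{ on }\Gamma.
\end{equation}

\emph{Step 2: an odd competitor.} Let $\tilde u:=(-\Delta+1)^{-1}\big(\sign(x_1)(u+v)\big)$ in $\Omega_\eps$. This function is odd and belongs to $H\cap C^1(\overline{\Omega_\eps})$. Since $u+v\geq0$, it is nonnegative in $\Omega^+:=\Omega_\eps\cap\{x_1>0\}$. In $\Omega^+$ the function $\psi:=u-\tilde u$ solves $\Delta\psi=\psi$, with $\psi=u$ on $\Gamma$ and $\psi=0$ on the rest of the boundary. So $0\leq\psi\leq\sqrt2$. On $\Gamma$ the outer normal derivatives satisfy $\partial_nu=\partial_nw=0$ and $\partial_n\psi=-\partial_n\tilde u\geq0$. Using \eqref{Lform}, the identity $L\psi=(\frac\beta2-1)\psi$, and Taylor's formula, we find
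\[
\tfrac12\big(J_\beta(\tilde u)-J_\beta(u)\big)\leq\int_{\Omega^+}(\psi Lw-wL\psi)+C\int_{\Omega^+}\psi^2=\int_\Gamma w\,\partial_n\psi+C\int_{\Omega^+}\psi^2.
\]
By \eqref{wneg},
\[
\int_\Gamma w\,\partial_n\psi\leq-c\int_\Gamma\psi\,\partial_n\psi\leq-c\int_{\Omega^+}|\nabla\psi|^2.
\]
We claim that $\|\psi\|_{L^2}=o(\|\nabla\psi\|_{L^2})$. Otherwise, extend $\psi/\|\psi\|_{L^2}$ evenly and then by zero. A subsequence converges weakly in $H^1(\R^N)$ and strongly in $L^2$ to a nonzero $\psi_0\in H_0^1(D)$ with $\Delta\psi_0=\psi_0$ in $D\setminus\Sigma$. Since $\Sigma$ has zero capacity, $C_c^\infty(D\setminus\Sigma)$ is dense in $H^1_0(D)$. Hence $\psi_0=0$, a contradiction.

Thus $J_\beta(\tilde u)<J_\beta(u)$ for small $\eps$. Global minimizers exist by the direct method. A minimizer which does not change sign would be, up to sign, a nonnegative stable solution, and hence equal to $\pm u$. So all of them change sign.
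\end{proof}

\section{Nonuniqueness of positive solutions}\label{s:nonuniq}

We connect many copies of $D_*$ to one large ball, in which the solution stays close to the unstable state zero. The pipes are placed so that the small perturbation they cause there is positive.

\begin{proof}[Proof of Proposition \ref{p:examples} ii)]
\emph{Step 1: the large ball.} Let $D_0$ be a ball centered at the origin for which $\mu$ is not a Dirichlet eigenvalue, and which is so large that $\lambda:=\lambda_1(D_0)$ satisfies $\lambda<\mu$ and $b_2+(\beta+\lambda)b_1<0$. Let $M:=F'(0)$. For a finite measure $\sigma$ on $D_0$, the linear problem
\begin{equation}\label{linear}
\mathbf z=G(M\mathbf z+\mathbf b\,\sigma)
\end{equation}
has a unique solution $\mathbf z=(z_1,z_2)\in L^1(D_0)^2$. Diagonalizing $M$, we find $z_1=\int\Lambda(\cdot,y)\,d\sigma(y)$, where
\[
\Lambda:=\frac{(\nu b_1+b_2)G^{\mu}+(\mu b_1-b_2)G^{-\nu}}{\mu+\nu}
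\]
and $G^\alpha$ is the Green function of $-\Delta-\alpha$ in $D_0$. We claim that there are $\eta>0$ and points $p_1,\dots,p_n\in D_0\setminus\{0\}$, on distinct rays from the origin, such that
\begin{equation}\label{zpos}
z_1\geq\eta\,G\sigma\quad\text{ in }D_0\qquad\text{ for }\sigma:=\sum_{j=1}^n\delta_{p_j}.
\end{equation}
Indeed, the first eigenfunction $\varphi_1$ of $D_0$ satisfies
\[
\int_{D_0}\Lambda(x,y)\varphi_1(y)\,dy=\frac{b_2+(\beta+\lambda)b_1}{(\lambda-\mu)(\lambda+\nu)}\,\varphi_1(x),
\]
and the factor is positive. Set $A(x,y):=(\Lambda-\eta G)(x,y)/\varphi_1(x)$. For small $\eta\in(0,b_1)$, the integral $\int A(x,y)\varphi_1(y)\,dy$ is a positive constant. By $W^{2,p}$ estimates with $p>N$ and Hopf's lemma, it remains positive on $\overline{D_0}$ if we integrate only over a slightly smaller closed ball $B'\subset D_0$.

Since $\Lambda/G\to b_1>\eta$ at the diagonal, $A$ extends to a continuous function $\overline{D_0}\times B'\to(-\infty,\infty]$. By monotone convergence and compactness, the integral remains positive on $\overline{D_0}$ when $A$ is replaced by the real-valued continuous function $\min\{A,T\}$, with $T$ large. Now approximate the normalized measure $1_{B'}\varphi_1\,dy$ weakly by measures $\frac1n\sum\delta_{p_j}$, with $p_j\in B'$ on distinct rays. The integrals of $\min\{A,T\}$ converge uniformly in $x$, and \eqref{zpos} follows. Decreasing $\eta$, we may also assume that $u_*$ is at least $\eta$ times the Green potential of $\chi_*$ in $D_*$, again by Hopf's lemma.

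\emph{Step 2: the domain and the solution.} Let $e_j:=p_j/|p_j|$ and $o_j:=p_j+\ell e_j$. Let $(D_j,o_j,\chi_j)$ be a congruent copy of $(D_*,o,\chi_*)$ whose center lies on $o_j+[0,\infty)e_j$. For large $\ell$ this configuration is as in Section \ref{s:pipes}, and we take $I=\{1,\dots,n\}$. Let $\bu_0$ be the copy of $\bu_*$ in each $D_j$, $j\geq1$, and zero elsewhere. Then $\bu_0=GF(\bu_0)$.

The map $F:(L^{3N})^2\to(L^N)^2$ is $C^1$. The operator $\operatorname{Id}-GF'(\bu_0)$ on $(L^{3N})^2$ is a compact perturbation of the identity. It is injective, because $u_*$ is strictly stable and $\mu$, $-\nu$ are not eigenvalues of $D_0$. We apply the implicit function theorem with the Green operator as parameter. By \eqref{Gconv} we get solutions $\bu_\eps=G_\eps F(\bu_\eps)$ which tend to $\bu_0$ in $L^{3N}$ and are uniformly bounded, hence smooth. Zero is unstable in $D_0$, so by (S) the solution $u_\eps$ is unstable for small $\eps$.

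It remains to prove that $u_\eps>0$ for small $\eps$. It suffices to show that any sequence $\eps\to0$, with any points $\xi_\eps\in\Omega_\eps$, has a subsequence along which $u_\eps(\xi_\eps)>0$.

\emph{Step 3: all pipes have the same weight.} Fix a small $r>0$ and let $V_j:=R_j\cup P_j\cup(R_0\cap B_r(p_j))$. For any $j,l$ there is a rigid motion $\iota$ which carries $(V_j,p_j,\chi_j)$ to $(V_l,p_l,\chi_l)$. The function $\Psi-\Psi\circ\iota$ is harmonic in $V_j$. It vanishes on $\partial V_j$ except on $R_0\cap\partial B_r(p_j)$, where it is $O(s_0)$ by Lemma \ref{l:kernel} d). Hence $\Psi_0-\Psi_0\circ\iota$ is bounded near $p_j$, and $c_j=c_l$. Thus $\Psi_0=c_*G\sigma$ for some $c_*>0$.

\emph{Step 4: the limit kernels.} Given points $\xi_\eps$, let $k_i$ be as in Lemma \ref{l:kernel}. We claim the following.
\begin{enumerate}
\item[(A)] If $\xi_\eps\notin R_0$ or $\xi$ is a mouth, then $k_0=0$.
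\item[(B)] Otherwise $k_0$ is harmonic near each $p_j$, and $k_j=c_*k_0(p_j)G(o_j,\cdot)$ for $j\geq1$.
\end{enumerate}
In both cases $k_0$ is nonnegative and harmonic in a punctured neighborhood of $p_j$, by Lemma \ref{l:kernel} c). A pole at $p_j$ would give $\int_{B_r(p_j)}k_0\Psi_0\geq cr^{4-N}$ for small $r$. As $N\geq3$, this contradicts the bound $Cr^{3/2}$ from Lemma \ref{l:kernel} a). This proves (A) and the first part of (B).

In case (B), $k_j$ is a multiple of $G(o_j,\cdot)$ by Lemma \ref{l:kernel} c), and the factor is $\int k_j\chi_j$. To compute it, take $r$ so small that $\xi\notin\overline{B_{2r}(p_j)}$, and take $\zeta\in C_c^\infty(B_r(p_j))$ equal to $1$ near $p_j$. Consider the function which equals $\Psi$ in $R_j\cup P_j$, equals $\zeta\Psi$ in $R_0$, and is zero in the rest of $\Omega_\eps$. It is smooth and vanishes on $\partial\Omega_\eps$ and at $\xi_\eps$. Its Green representation at $\xi_\eps$, divided by $\Psi(\xi_\eps)$, reads
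\[
\int k_{j,\eps}\chi_j=\int_{R_0}k_{0,\eps}\Big(2\nabla\zeta\cdot\nabla\frac\Psi{s_0}+\frac\Psi{s_0}\Delta\zeta\Big).
\]
In $R_0$, near the support of $\nabla\zeta$, both $k_{0,\eps}$ and $\Psi/s_0$ are uniformly bounded. By Caccioppoli's inequality, $\nabla\Psi/s_0$ is bounded in $L^2$ there. So we can pass to the limit:
\[
\int k_j\chi_j=\int_{D_0}k_0\,(2\nabla\zeta\cdot\nabla\Psi_0+\Psi_0\Delta\zeta)=c_*k_0(p_j).
\]
The last equality holds because the bracket is the distribution $\Delta(\zeta\Psi_0)+c_*\delta_{p_j}$ and $k_0$ is harmonic in $B_r(p_j)$. This proves (B).

\emph{Step 5: positivity.} Let $\Theta_\eps:=\sup|\bu_\eps|/\Psi$. It is finite, and it is bounded away from zero because $\bu_0\neq0$. Along a subsequence, $1/\Theta_\eps\to\vartheta\in[0,\infty)$ and $\bu_\eps\to\bu_0$ a.e. By interior estimates we may also assume that $\bu_\eps/(\Theta_\eps s_0)\to\mathbf y$ locally uniformly in $D_0\setminus\Sigma$, where $|\mathbf y|\leq\Psi_0$. Since $\bu_0=0$ in $D_0$, we have $F(\bu_\eps)/(\Theta_\eps s_0)\to M\mathbf y$ a.e.\ there. For any points $\xi_\eps$, Lemma \ref{l:kernel} b) and Step 4 now give
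\begin{equation}\label{limit}
\frac{\bu_\eps(\xi_\eps)}{\Theta_\eps\Psi(\xi_\eps)}\longrightarrow
\begin{cases}
\displaystyle\vartheta\sum_{j=1}^n\int_{D_j}k_jF(\bu_0)&\text{ in case (A)},\\[3ex]
\displaystyle\int_{D_0}k_0\,M\mathbf y\,dx+c_*\vartheta\,\mathbf b\int k_0\,d\sigma&\text{ in case (B)}.
\end{cases}
\end{equation}
For a constant sequence $\xi_\eps=\xi\in D_0\setminus\Sigma$ we have $k_0=G(\xi,\cdot)/\Psi_0(\xi)$, and the left side tends to $\mathbf y(\xi)/\Psi_0(\xi)$. Therefore $\mathbf y=G(M\mathbf y+c_*\vartheta\,\mathbf b\,\sigma)$, and $\mathbf y=c_*\vartheta\,\mathbf z$ by uniqueness for \eqref{linear}. If $\vartheta=0$, the limit in \eqref{limit} would vanish for every choice of $\xi_\eps$, contrary to the definition of $\Theta_\eps$. So $\vartheta>0$.

In case (A) we use \eqref{pairing} and the inequality $u_0\geq\eta G\chi_j$ in $D_j$. They show that the first component of the limit in \eqref{limit} is at least
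\[
\vartheta\eta\sum_j\int k_j\chi_j=\vartheta\eta.
\]
In case (B) we use \eqref{pairing} and \eqref{zpos}, noting that $k_0|\mathbf y|$ is integrable by Lemma \ref{l:kernel} a). The first component is then at least
\[
c_*\vartheta\eta\int k_0\,d\sigma=\vartheta\eta\sum_j\int k_j\chi_j=\vartheta\eta.
\]
In both cases $u_\eps(\xi_\eps)>0$ for small $\eps$ along the subsequence, as required.
\end{proof}

\end{document}
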